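\documentclass{amsart}
\usepackage{amssymb}
\title{A Short Proof of Weak Amenability of Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\G}{\Gamma}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\begin{abstract}
We give a short proof of Ozawa's estimates for radial Schur multipliers
on hyperbolic graphs of bounded degree, and hence of the weak amenability
of hyperbolic groups. We observe that, for each $m$, a vertex lies in
only boundedly many distinct sets of the form $\{y:(x|y)\geq m\}$,
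where $(x|y)$ is the Gromov product. A geometric series then factorizes
the kernel $z^{d(x,y)}$ through the $\ell_2$-space on these sets.
\end{abstract}
\maketitle

\section{Introduction}
Weak amenability is an approximation property of groups which goes back
to Cowling and Haagerup \cite{ch}; see \cite{survey} for a survey.
For discrete groups it can be phrased in terms of Schur multipliers,
which are reviewed in Section~\ref{sec:schur}.

\begin{defn}
A countable group $\G$ is \emph{weakly amenable} if the constant
function $1$ is the pointwise limit of finitely supported functions
$\varphi_n$ on $\G$ for which the kernels
$(x,y)\mapsto\varphi_n(x^{-1}y)$ define Schur multipliers of uniformly
bounded (completely bounded) norm.
\end{defn}

For the distance $d$ of a tree, the kernels $r^d$ with $0<r<1$ are
positive definite by the work of Haagerup \cite{haagerup}, and the
multiplier norm of the characteristic function of $\{d=n\}$ grows at
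most linearly by the work of Bo\.zejko and Picardello \cite{bp}.
Ozawa \cite{ozawa} found the following substitute for these facts on
hyperbolic graphs. Here $\N_0=\{0,1,2,\ldots\}$, $\D$ is the open unit
disk, $0^0=1$, and $\|\kappa\|$ stands for the (completely bounded)
norm of a kernel $\kappa$ in the space $V_2(\G)$ of Schur multipliers.

\begin{thm}[Ozawa]\label{main}
For each hyperbolic graph $\G$ of bounded degree, with graph distance
$d$, there is a constant $C$ with the following properties.
\begin{enumerate}
\item
The kernels $\theta_z(x,y)=z^{d(x,y)}$ satisfy
$\|\theta_z\|\le C|1-z|/(1-|z|)$ for $z\in\D$, and
$z\mapsto\theta_z$ is holomorphic as a map $\D\to V_2(\G)$.
\item
The characteristic function $\chi_n$ of $\{(x,y):d(x,y)=n\}$ satisfies
$\|\chi_n\|\le C(n+1)$ for $n\in\N_0$.
\item
There are finitely supported functions $f_n\colon\N_0\to[0,1]$ which
tend to $1$ pointwise and satisfy $\|f_n\circ d\|\le C$ for all $n$.
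\end{enumerate}
\end{thm}

On a Cayley graph, the functions $\varphi_n(x)=f_n(d(e,x))$ are finitely
supported and $\varphi_n(x^{-1}y)=f_n(d(x,y))$. So the third assertion
contains the next theorem.

\begin{thm}[Ozawa]
Hyperbolic groups are weakly amenable.
\end{thm}

The purpose of this note is to give a simpler proof of
Theorem~\ref{main}. The argument of \cite{ozawa} sends a geodesic ray
from each vertex toward a common end and cuts neighborhoods of these
rays into pieces. Intersections of pieces are detected by
inclusion--exclusion in the $\ell_2$-space over all finite subsets of
$\G$, and a tensor power of that space removes multiple counting.
The later extensions by Mei and de la Salle \cite{ms} and Vergara
\cite{vergara} quote this construction, and we know of no other proof
of the theorem.

We work instead with the Gromov product at a base vertex and the sets
$S_m(x)=\{y:(x|y)\geq m\}$. In a tree, any two of these sets with the
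same $m$ are equal or disjoint. In a hyperbolic graph of bounded
degree they overlap, but once equal sets are identified, they do so with
bounded multiplicity. We take the sets themselves as an orthonormal
basis. The set $S_m(x)$ is then a single basis vector, so there is no
multiple counting to correct. All the geometry needed consists of two
direct applications of the definition of hyperbolicity.

Several ingredients are borrowed. Factorizing $z^d$ by a geometric
series of characteristic functions is the plan of \cite{ozawa}, which
builds on Pytlik and Szwarc \cite{ps}. The truncation giving the third
assertion comes from \cite{haagerup,bp}. The idea of recording the
distance function from $x$ on a ball of fixed radius is that of Cannon's
theorem on cone types \cite{cannon}, and bounding a multiplicity by fellow
traveling is familiar from Roe's work on asymptotic dimension \cite{roe}.

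\section{Preliminary on Schur multipliers}\label{sec:schur}
A kernel $\kappa\colon\G\times\G\to\C$ on a set $\G$ is a
\emph{Schur multiplier} if $m_\kappa(A)=[\kappa(x,y)A_{x,y}]$ defines
a bounded map on $\B(\ell_2\G)$. The norm of this map coincides with its
completely bounded norm \cite[Theorem 5.1]{pisier}. We denote it by
$\|\kappa\|$. It dominates $\sup|\kappa|$ and makes the Schur multipliers
into a Banach space $V_2(\G)$. We need two standard estimates.
Inner products are linear in the first variable.

\begin{lem}\label{schur}
\begin{enumerate}
\item
If $\kappa(x,y)=\ip{\zeta^-(y),\zeta^+(x)}$ for bounded maps
$\zeta^\pm$ from $\G$ to a Hilbert space, then
$\|\kappa\|\le\sup_x\|\zeta^+(x)\|\,\sup_y\|\zeta^-(y)\|$.
\item
If $\kappa(x,y)=\int_0^1\kappa_t(x,y)\,dt$, with each integrand
continuous in $t$, then $\|\kappa\|\le\sup_t\|\kappa_t\|$.
\end{enumerate}
\end{lem}
\begin{proof}
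For (1), let $V^\pm$ send the basis vector $e_x\in\ell_2\G$ to
$e_x\otimes\zeta^\pm(x)$. Then $\|V^\pm\|=\sup_x\|\zeta^\pm(x)\|$ and
$m_\kappa(A)=(V^+)^*(A\otimes1)V^-$. For (2), note that
$\ip{m_\kappa(A)\xi,\eta}=\int_0^1\ip{m_{\kappa_t}(A)\xi,\eta}\,dt$
for finitely supported $\xi,\eta\in\ell_2\G$.
\end{proof}

\section{Preliminary on hyperbolic graphs}
Graphs are connected, and both graphs and geodesics are regarded as sets
of vertices. We write $B_R(v)=\{w:d(v,w)\le R\}$.

\begin{defn}
A graph is \emph{hyperbolic} if for some $\delta\in\N_0$, each vertex on
a side of a geodesic triangle is at distance at most $\delta$ from a
vertex on one of the two other sides. A \emph{hyperbolic group} is a
group whose Cayley graph for a finite generating set is hyperbolic.
\end{defn}

Let $\G$ be such a graph. Fix a vertex $o$, put $|x|=d(o,x)$, and choose
a geodesic $[o,x]$ for each $x$. For $j\in\Z$ with $0\le j\le|x|$, let
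$x_j$ be the vertex of $[o,x]$ with $|x_j|=j$. Put $x_j=o$ for $j<0$
and $x_j=x$ for $j>|x|$. The Gromov product
\[
(x|y)=\tfrac12\bigl(|x|+|y|-d(x,y)\bigr)
\]
takes values in $\frac12\Z$. By the triangle inequality,
$(x|y)\le|w|$ for every vertex $w$ on a geodesic $[x,y]$.
In particular, $(x|y)\le\min\{|x|,|y|\}$.

\begin{lem}\label{triangle}
Let $m\in\frac12\Z$, $k=\lceil m\rceil+\delta$ and
$l=\lceil m\rceil-\delta-1$. If $(x|y)\geq m$, then
\begin{enumerate}
\item $d(x_k,y_l)\le4\delta+1$;
\item some $w\in B_\delta(x_k)$ satisfies $d(x,w)+d(w,y)\le|x|+|y|-2m$.
\end{enumerate}
\end{lem}
\begin{proof}
Complete $[o,x]$ and $[o,y]$ to a triangle by a geodesic $[x,y]$.

(1) Since $d(x_k,x_l)\le k-l=2\delta+1$, it is enough to show that
$d(x_l,y_l)\le2\delta$. If $l\le0$, both vertices are $o$. Otherwise
$0<l<m$, so $|x_l|=|y_l|=l$. Every $w\in[x,y]$ has
$|w|\geq m>l+\delta$, and so lies outside $B_\delta(y_l)$. Hence
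$B_\delta(y_l)$ contains a vertex $p\in[o,x]$, and
$d(p,x_l)=\bigl||p|-l\bigr|\le\delta$.

(2) The hypothesis says that $d(x,y)\le|x|+|y|-2m$, so any vertex of
$[x,y]$ in $B_\delta(x_k)$ will do. Suppose that there is none. Then
$B_\delta(x_k)$ contains a vertex $w\in[o,y]$. Moreover $x_k\neq x$,
whence $|x_k|\geq k\geq m+\delta$. Therefore
\[
d(x,w)\le|x|-|x_k|+\delta\le|x|-m
\quad\text{and}\quad
d(w,y)=|y|-|w|\le|y|-m.\qedhere
\]
\end{proof}

\section{Proof of Theorem}
Assume now that $\G$ also has bounded degree, so that
$b(R)=\sup_v\#B_R(v)$ is finite for every $R$. For $m\in\frac12\Z$, put
\[
S_m(x)=\{y\in\G:(x|y)\geq m\}
\quad\text{and}\quad
\cS_m=\{S_m(x):x\in\G\}.
\]
We stress that $\cS_m$ is a set of subsets of $\G$: a subset which arises
from several vertices $x$ is counted only once.

\begin{prop}\label{mult}
For every $m\in\frac12\Z$, each $y\in\G$ belongs to at most
$N=b(4\delta+1)\,(2\delta+1)^{b(\delta)}$ members of $\cS_m$.
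\end{prop}
\begin{proof}
Let $k$ and $l$ be as in Lemma~\ref{triangle}. Label each $x\in\G$ by
the pair $(v,h)$, where $v=x_k$ and
\[
h\colon B_\delta(v)\to\{-\delta,\ldots,\delta\},
\qquad h(w)=d(x,w)-d(x,v).
\]
By Lemma~\ref{triangle}(2) and the triangle inequality, a vertex $u$
belongs to $S_m(x)$ if and only if $d(x,w)+d(w,u)\le|x|+|u|-2m$ for
some $w\in B_\delta(v)$. As $d(x,w)-|x|=h(w)-|v|$, this reads
\[
S_m(x)=\bigcup_{w\in B_\delta(v)}
\bigl\{u\in\G: h(w)-|v|+d(w,u)\le|u|-2m\bigr\}.
\]
Thus $S_m(x)$ is determined by the label of $x$. If $y\in S_m(x)$, then
$v\in B_{4\delta+1}(y_l)$ by Lemma~\ref{triangle}(1). This leaves at most
$b(4\delta+1)$ choices for $v$, and for each of them at most
$(2\delta+1)^{b(\delta)}$ choices for $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $C=6\sqrt N$ works. Let $\hh$ be the Hilbert space with
orthonormal basis $\{e_{m,S}:m\in\frac12\Z,\ S\in\cS_m\}$, and put
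\[
\alpha_m(x)=e_{m,S_m(x)},\qquad
\beta_m(y)=\sum_{S\in\cS_m,\ S\ni y}e_{m,S}.
\]
Vectors with different indices $m$ are orthogonal. We have
$\|\alpha_m(x)\|=1$, and $\|\beta_m(y)\|^2\le N$ by
Proposition~\ref{mult}. The inner product $\ip{\beta_m(y),\alpha_m(x)}$
is $1$ if $(x|y)\geq m$ and $0$ otherwise.

Given $z\in\D$, choose $\omega$ with $\omega^2=z$ and define, with $m$
running through $\frac12\Z$,
\[
\zeta^+(x)=\sum_{m\le|x|}\overline{\omega}^{\,2(|x|-m)}\alpha_m(x),
\qquad
\zeta^-(y)=\sum_{m\le|y|}\omega^{2(|y|-m)}\beta_m(y).
\]
Then $\|\zeta^+(x)\|^2=1/(1-|z|)$ and $\|\zeta^-(y)\|^2\le N/(1-|z|)$.
Since $(x|y)\le\min\{|x|,|y|\}$, we also have
\[
\ip{\zeta^-(y),\zeta^+(x)}
=\sum_{m\le(x|y)}z^{|x|+|y|-2m}
=\sum_{j\geq d(x,y)}z^j
=\frac{z^{d(x,y)}}{1-z}.
\]
Lemma~\ref{schur}(1) now gives the estimate in the first assertion:
\begin{equation}\label{key}
\|\theta_z\|\le\sqrt N\,\frac{|1-z|}{1-|z|}.
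\end{equation}

Everything else follows from \eqref{key}. First, $\chi_0=\theta_0$.
For $n\geq1$ and $r_n=n/(n+1)$, Cauchy's formula
\[
\chi_n(x,y)=r_n^{-n}\int_0^1e^{-2\pi int}\,
\theta_{r_ne^{2\pi it}}(x,y)\,dt
\]
and Lemma~\ref{schur}(2) yield
$\|\chi_n\|\le3\sqrt N\cdot2/(1-r_n)=C(n+1)$, which is the second
assertion. Consequently the power series $\sum_nz^n\chi_n$ converges
absolutely in $V_2(\G)$ for $z\in\D$. Its sum is $\theta_z$, so
$z\mapsto\theta_z$ is holomorphic.

Finally, for $n\geq1$ pick $K_n\geq n$ with
$\sum_{j>K_n}(j+1)r_n^j\le1/2$. Let $f_n(j)=r_n^j$ for $j\le K_n$ and
$f_n(j)=0$ for $j>K_n$. Then $f_n\to1$ pointwise, and
\[
\|f_n\circ d\|=\Bigl\|\theta_{r_n}-\sum_{j>K_n}r_n^j\chi_j\Bigr\|
\le\sqrt N+C/2\le C.\qedhere
\]
\end{proof}

\begin{rem}
The same vectors recover the factorization of
\cite[Proposition 10]{ozawa} in the form quoted in
\cite[Proposition 2.4]{ms}. For $i,j\in\N_0$, let
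\[
\eta_i^+(x)=\sum_{\lfloor m\rfloor=|x|-i}\alpha_m(x),
\qquad
\eta_j^-(y)=\sum_{\lceil m\rceil=|y|-j}\beta_m(y).
\]
Each sum has two terms. Thus $(\eta_i^+(x))_i$ and $(\eta_j^-(y))_j$ are
orthogonal sequences of vectors of norm at most $\sqrt{2N}$. Because
$\lfloor m\rfloor+\lceil m\rceil=2m$, only $m=(|x|+|y|-n)/2$ can
contribute to $\sum_{i+j=n}\ip{\eta_j^-(y),\eta_i^+(x)}$. This sum is
therefore $1$ if $d(x,y)\le n$ and $0$ otherwise.
\end{rem}

\end{document}
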